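\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exmpl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathbb V}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\m}{\mathfrak m}
\newcommand{\bom}{\boldsymbol\omega}
\newcommand{\per}{\operatorname{per}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\red}{^{\mathrm{red}}}
\newcommand{\ev}{_{\mathrm{ev}}}

\begin{document}
\title[Super Jacobians]{Super Jacobians, their polarizations, and the dual curve}
\author{Claude}
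\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for the Jacobian of a
generic SKP curve to be projective, and we show that it can fail. This
answers a question of Bergvelt and Rabin. The theta class is a Chern
class if and only if the even period matrix is symmetric in some
normalized basis. Over every Riemann surface of genus $g\ge2$ there are
generic SKP curves, depending on only two odd constants, whose Jacobians
have no line bundle with nonzero Chern class.

The obstruction to a principal polarization is the image of the
obstruction to a $(0|1)$ distribution on the dual curve. For general
curves with enough odd constants we determine the exact order in
nilpotents up to which a polarization forces such a distribution. We
also express the tau function through Riemann's theta function when no
super theta functions exist.
\end{abstract}

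\maketitle
\tableofcontents

\section{Introduction.}

The subject of this paper is the existence of ample line bundles on
Jacobians of super curves. The curves have dimension $1|1$ over a
Grassmann algebra $\Lambda$. Modulo the maximal ideal $\m$ of $\Lambda$,
such a curve $X$ is given by a compact Riemann surface $C$, here of genus
$g\ge2$, and a line bundle $N$. If $N$ has no sections, the Jacobian $J$
of $X$ is a supertorus, described by an even period matrix $Z_e$ and an
odd one $Z_o$. The main examples are the generic SKP curves of Bergvelt
and Rabin \cite{BR}, for which $N$ is nontrivial of degree zero. They give
algebro-geometric solutions of the super KP hierarchy.

Bergvelt and Rabin proved that $J$ is principally polarized, and
therefore projective, if $Z_e$ is symmetric. They asked for a sharp
criterion for the existence of ample line bundles, and whether such
bundles might always exist. They knew no curve for which symmetry fails.
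We settle both questions.

The criterion is Theorem \ref{thm:criterion}. An integral class is the
Chern class of a line bundle on $J$ exactly when an explicit linear
system over $\Lambda$, built from $Z_e$ and $Z_o$, is solvable. For the
theta class the system says that $Z_e$ is symmetric in some normalized
basis, so the sufficient condition of \cite{BR} is also necessary. The
proof works for every supertorus. It replaces the Hodge decomposition,
which is not available, by an average over a real torus.

Ample line bundles need not exist. For every $C$ and every nontrivial $N$
of degree zero we construct a curve over $\C[\beta_1,\beta_2]$ on whose
Jacobian all line bundles have Chern class zero (Theorem
\ref{thm:counter}). One odd constant is never enough. More generally, for
any $N$ without sections, all super curves with the given $C$ and $N$
have projective Jacobians if and only if $H^0(C,KN)=0$, where $K$ is the
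canonical bundle. The expression of the tau function by theta functions
nevertheless survives, provided derivatives are allowed (Theorem
\ref{thm:tau}).

The geometric meaning of the criterion is found on the dual curve $\hat X$
of \cite{DRS}. The obstruction to a principal polarization of $J$ is the
image of the obstruction to a $(0|1)$ distribution on $\hat X$ (Theorem
\ref{thm:diagonal}). Such a distribution is a superconformal structure
that is allowed to degenerate. It is natural to ask whether a polarization
in turn produces a distribution, at least when $X$ is as far from
projected as possible. Let $m$ be the largest odd integer with $m\le g$.
For generic SKP curves with $C$ nonhyperelliptic and $N^2$ nontrivial, the
answer is yes modulo $\m^m$ and no modulo $\m^{m+1}$ (Theorems
\ref{thm:converse} and \ref{thm:sharp}). In particular the general curve
with at least $3g-3$ odd constants has a nonprojective Jacobian. The
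linear algebra needed for this is in an Appendix.

For super Riemann surfaces, symmetry of the period matrix goes back to
\cite{RSV}, and theta functions were studied by Tsuchimoto \cite{Ts}.
Witten \cite{Wi} extended the symmetry to surfaces with Ramond punctures.
These results are the model for the fact that a distribution gives a
polarization, and our proof of that fact uses a form of Manin's
superdiagonal \cite{Ma}. The period formula of subsection
\ref{ss:gluing} is an analog of that of D'Hoker and Phong \cite{DP}, which
Codogni and Viviani \cite{CV} interpreted on $C\times C$. Abel's theorem
for super curves is treated in \cite{BR,RR}, and Picard superschemes in
\cite{BHP}. Recently Bhatia, Ganguly, Jiang, Rabin and Sam \cite{BGJRS}
computed the cohomology and the group $\operatorname{Pic}^0$ of supertori
with independent odd periods. Their even periods are complex numbers,
whereas the obstruction studied here comes from the nilpotent part of
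$Z_e$.

Three problems are left open. We do not treat Jacobians that fail to be
supermanifolds. The comparison with distributions in Section
\ref{s:maximal} does not cover hyperelliptic $C$, or $N$ of order two.
Finally, we do not know the least number of odd constants for which the
general Jacobian, rather than some Jacobian, is nonprojective.

\section{Line bundles on super Jacobians.}

\subsection{Super curves and their periods.}\label{ss:periods}
We work in the holomorphic category over
$\Lambda=\C[\beta_1,\dots,\beta_n]$, with the $\beta_i$ odd, and we put
$\Lambda^k=\m^k/\m^{k+1}$. Line bundles have rank $1|0$. References to
\cite{BR} use the numbering of its arXiv version.

A super curve $X$ has \emph{type} $(C,N)$ if
$\cO_X/\m\cO_X=\cO_C\mid N$. Throughout we assume
\[
g\ge2,\qquad H^0(C,N)=0 .
\]
We write $Y=\hat X$ for the dual curve. It has type $(C,M)$ with
$M=KN^{-1}$, and its dual is $X$ \cite[\S2.2]{BR}. Thus $H^1(C,M)=0$ and
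$\deg M\ge g-1$. Put $h=h^0(C,M)$ and $V=H^0(C,K)$.

The Berezinian sheaf of $X$ is $\cO_Y/\Lambda$, up to parity
\cite[\S2.2]{BR}. Holomorphic differentials on $X$ can therefore be
identified with their \emph{integrals}: multivalued functions on $Y$ with
constant additive monodromy, taken modulo constants. The integrals form a
free $\Lambda$-module whose reduction modulo $\m$ is $V\mid H^0(C,M)$.
This is proved in \cite[\S\S2.6--2.7]{BR} for generic SKP curves, and the
proof uses only $H^0(C,N)=0$.

The monodromy of an integral is its image under the period map
$\per:H^0(\cO_Y/\Lambda)\to H=H^1(C,\Lambda)$. Let $P$ be the image of
$\per$, and put $Q=H/P$. Then
\begin{equation}\label{eq:Q}
Q=H^1(Y,\cO_Y).
\end{equation}
Indeed, $P$ is the kernel of $H\to H^1(Y,\cO_Y)$. This map is onto by
Nakayama's lemma, because its reduction is $H^1(C,\C)\to H^1(C,\cO_C)$.

Let $a_i,b_i$ be a symplectic basis of $L=H_1(C,\Z)$. A basis of even
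integrals $f_j$ and odd integrals $\varphi_\alpha$ is \emph{normalized} if
\[
\per f_j=a_j^*+\sum_i (Z_e)_{ij}\,b_i^*,\qquad
\per\varphi_\alpha=\sum_i (Z_o)_{i\alpha}\,b_i^* .
\]
Changing the normalized basis replaces $Z_e$ by $Z_e+Z_o\Gamma$, where
$\Gamma$ is an arbitrary $h\times g$ matrix with odd entries. The Jacobian
is $J=\V/L$, where $\V=\C^{g|h}_\Lambda$ has one coordinate for each basis
element and $L$ translates this coordinate by its periods
\cite[\S\S2.9, 2.12, 2.15]{BR}.

\subsection{The Riemann conditions.}
For the moment let $J=\V/L$ be any supertorus. Write $v_a$ for the even
and odd coordinates on $\V$. An element $\ell\in L$ acts by
$v_a\mapsto v_a+p_a(\ell)$, where $p_a\in H=\operatorname{Hom}(L,\Lambda)$
has the parity of $v_a$. As before, put $P=\sum\Lambda p_a$ and $Q=H/P$.
We identify $H\otimes_\Lambda H$ with the bilinear maps
$L\times L\to\Lambda$, and set
\[
(p\wedge c)(\ell,\ell')=p(\ell)c(\ell')-p(\ell')c(\ell).
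\]
A class $E\in H^2(J,\Z)$ is an alternating integral form on $L$. Let
$o(E)$ be its image in $Q\otimes_\Lambda Q$.

\begin{thm}\label{thm:torus}
The following are equivalent.
\begin{enumerate}
\item[(a)] $E$ is the Chern class of a line bundle on $J$.
\item[(b)] $E=\sum_a p_a\wedge c_a$ for some $c_a\in H$.
\item[(c)] $o(E)=0$.
\end{enumerate}
\end{thm}

\begin{proof}
The kernel of $H\otimes H\to Q\otimes Q$ consists of the forms
$\sum_a\bigl(p_a(\ell)c_a(\ell')+p_a(\ell')c'_a(\ell)\bigr)$. So (b)
implies (c), and (c) implies (b) by antisymmetrization.

Line bundles on $\V$ are trivial, since the underlying space is Stein and
contractible. A line bundle on $J$ is therefore given by multipliers
$\exp(2\pi iF_\ell)$, where the even holomorphic functions $F_\ell$
satisfy
\begin{equation}\label{eq:cocycle}
F_{\ell+\ell'}(v)\equiv F_\ell(v+\ell')+F_{\ell'}(v)\pmod\Z .
\end{equation}
As in \cite[\S2]{Mu}, its Chern class is
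\begin{equation}\label{eq:chern}
E(\ell,\ell')=F_{\ell'}(v+\ell)-F_{\ell'}(v)-F_\ell(v+\ell')+F_\ell(v).
\end{equation}

Assume (b). Taking even parts, we may assume that $c_a$ has the parity of
$v_a$. Put $b(v,\ell)=\sum v_ac_a(\ell)$, so that
$E(\ell,\ell')=b(\ell,\ell')-b(\ell',\ell)$. Choose an integral bilinear
form $E_+$ with $E=E_+-E_+^t$. Then $b-E_+$ is symmetric on $L$, and
\[
F_\ell(v)=b(v,\ell)+\tfrac12(b-E_+)(\ell,\ell)
\]
satisfies \eqref{eq:cocycle} and \eqref{eq:chern}. This proves (a).

Assume (a). Extend the $p_a$ linearly to $L_{\mathbb R}=L\otimes\mathbb R$,
so that each $x\in L_{\mathbb R}$ defines a $\Lambda$-point $p(x)$ of
$\V$. The smooth $\Lambda$-valued functions
$G_{a,\ell}(x)=(\partial F_\ell/\partial v_a)(p(x))$ satisfy
$G_{a,\ell+\ell'}(x)=G_{a,\ell}(x+\ell')+G_{a,\ell'}(x)$. Choose a smooth
function $\chi$ of compact support with $\sum_\ell\chi(x+\ell)=1$, and put
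\[
k_a(x)=-\sum_\ell\chi(x+\ell)G_{a,\ell}(x),\qquad
\alpha=\sum_a dp_a\,k_a .
\]
Then $k_a(x+\ell)-k_a(x)=G_{a,\ell}(x)$. By the chain rule, the ordinary
$\Lambda$-valued 1-form $\alpha$ satisfies
$\alpha(x+\ell)-\alpha(x)=d(F_\ell\circ p)$. Hence $d\alpha$ is periodic.
By Stokes' theorem and \eqref{eq:chern}, its integral over any
parallelogram with sides $\ell,\ell'$ is $-E(\ell,\ell')$. So the mean
value of $d\alpha$ over $L_{\mathbb R}/L$ is $-E$. At every point,
$d\alpha=-\sum p_a\wedge dk_a$ lies in the finite-dimensional space
$\sum_a p_a\wedge H$. The mean value lies there too, which is (b).
\end{proof}

We return to the Jacobian. Let $\Theta\in H^2(J,\Z)$ be the class of the
theta divisor of $J\red$; up to sign it is the intersection form. We call
$J$ \emph{principally polarized} if $\Theta$ is the Chern class of a line
bundle on $J$. Writing a class $E$ as a $2g\times 2g$ matrix in the basis
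$a_i,b_i$, put
\[
R(E)=\begin{pmatrix}-Z_e&1_g\end{pmatrix}E
\begin{pmatrix}-Z_e&1_g\end{pmatrix}^t .
\]

\begin{thm}\label{thm:criterion}
A class $E\in H^2(J,\Z)$ is a Chern class if and only if
\begin{equation}\label{eq:criterion}
R(E)=Z_o\Gamma-(Z_o\Gamma)^t
\end{equation}
for some $h\times g$ matrix $\Gamma$ with odd entries. The Jacobian is
projective if and only if \eqref{eq:criterion} is solvable for some class
$E$ that is ample on $J\red$. It is principally polarized if and only if
$Z_e$ is symmetric in some normalized basis.
\end{thm}

\begin{proof}
The matrix $(-Z_e\ \ 1_g)$ identifies $Q$ with $\Lambda^g/Z_o\Lambda^h$,
and $o(E)$ with the class of $R(E)$. This class vanishes exactly when
$R(E)=Z_o\Gamma_1+(Z_o\Gamma_2)^t$ for some $\Gamma_1,\Gamma_2$. Since
$R(E)$ is even and antisymmetric, this is equivalent to
\eqref{eq:criterion}.

A compact complex supermanifold embeds in a projective superspace if and
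only if it has a line bundle with ample reduction \cite{LPW}. Applied to
$J$, viewed as a supermanifold over $\C$, this gives the second statement.
For the third, note that $R(\Theta)=\pm(Z_e^t-Z_e)$, so that
\eqref{eq:criterion} says that $Z_e\pm Z_o\Gamma$ is symmetric.
\end{proof}

The same linear algebra over $\Lambda/\m^r$ shows that $Z_e$ is symmetric
modulo $\m^r$ in some normalized basis if and only if
$o(\Theta)\in\m^r(Q\otimes Q)$. Note also that a nonzero multiple of $E$
is a Chern class only if $E$ is. So if $J\red$ has Picard number one, $J$
is projective if and only if it is principally polarized.

\subsection{Distributions on the dual curve.}\label{ss:diagonal}
By a \emph{distribution} on $Y$ we mean a subsheaf of rank $0|1$ of the
relative tangent sheaf that is locally a direct summand. We now relate
distributions to $o(\Theta)$.

Let $Y^2=Y\times_\Lambda Y$. Let $I$ be the ideal of the diagonal of
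$Y^2$, and let $\Delta\subset C\times C$ be the reduced diagonal. Local
coordinates $(z,\rho)$ on $Y$ give generators $w=z_1-z_2$ and
$\varpi=\rho_1-\rho_2$ of $I$. Put $\kappa=\varpi/w$. Let $\cF$ be the
sheaf of meromorphic functions $f$ on $Y^2$ with $If\subset\cO_{Y^2}$.
Expanding $f$ in powers of $\varpi$ shows that, near $\Delta$,
\[
\cF=\cO_{Y^2}+\cO_{Y^2}\,\kappa .
\]
Since $\kappa^2=0$, this is a sheaf of rings. The quotient
$\cG=\cF/\cO_{Y^2}$ is a locally free $\cO_Y$-module with the odd
generator $\kappa$, and
\begin{equation}\label{eq:Gsplit}
\cG/\m\cG=N^{-1}\oplus KN^{-2}.
\end{equation}
The two summands are generated by $\kappa$ and $\rho\kappa$.

Passing to annihilators identifies distributions with summands of rank
$1|0$ of the cotangent sheaf $I/I^2$. Such a summand is locally generated
by $w-\varpi\sigma$, for a unique odd function $\sigma$ on $Y$. For
example, $\sigma=0$ describes a projection, $\sigma=\rho$ a superconformal
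structure, and $\sigma=z\rho$ a Ramond puncture.

Let $e\in I$ be any even element whose class generates this summand. Since
$\varpi^2=0$, it is a unit multiple of
\[
w-\varpi\sigma=w\exp(-\kappa\sigma).
\]
The quotient $e/e'$ of two such elements is thus a unit in $\cF\ev$, and
the class of $\log(e/e')$ in $\cG\ev$ is $\kappa(\sigma'-\sigma)$. In this
way the local distributions form a torsor under $\cG\ev$. Its class
\[
\epsilon\in H^1(Y,\cG)\ev
\]
vanishes if and only if $Y$ carries a distribution. Similarly, $Y$ carries
a distribution modulo $\m^r$ if and only if $\epsilon\in\m^rH^1(\cG)$,
because $H^1$ is right exact on a curve.

Cup product gives
\begin{equation}\label{eq:kunneth}
H^2(Y^2,\cO_{Y^2})=Q\otimes_\Lambda Q .
\end{equation}
To see this, recall that $Y$ is projective and that GAGA holds
\cite{LPW,TR}. A cover by two affine open sets computes the cohomology of
$\cO_Y$ by a complex with two terms. The tensor square of this complex
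computes the cohomology of $\cO_{Y^2}$, and \eqref{eq:kunneth} follows
from \eqref{eq:Q} and the right exactness of the tensor product. Let
$\partial:H^1(\cG)\to Q\otimes Q$ be the connecting map of
$0\to\cO_{Y^2}\to\cF\to\cG\to0$.

\begin{thm}\label{thm:diagonal}
We have $\partial\epsilon=\pm2\pi i\,o(\Theta)$. Hence $J$ is principally
polarized if and only if $\partial\epsilon=0$, and in particular if $Y$
carries a distribution. If $Y$ carries a distribution modulo $\m^r$, then
$Z_e$ is symmetric modulo $\m^{r+1}$ in some normalized basis.
\end{thm}

\begin{proof}
Take a fine good cover of $C\times C$. On the open sets that meet $\Delta$
choose elements $e_i$ as above, and on the others put $e_i=1$. The cochain
$\log(e_i/e_j)$ has values in $\cF$, and its image in $\cG$ represents
$\pm\epsilon$. Its coboundary is $2\pi i$ times an integral cocycle. This
cocycle represents $\pm[\Delta]$, because the $e_i$ reduce to local
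equations of $\Delta$. So $\partial\epsilon$ is the image of
$\pm2\pi i[\Delta]$ in $H^2(\cO_{Y^2})$.

The K\"unneth component of $[\Delta]$ in $H^1\otimes H^1$ is $\pm\Theta$.
The other two components are pulled back from the factors, and they map to
zero because $H^2(Y,\cO_Y)=0$. This proves the formula.

Modulo $\m$, all our sheaves are graded by the degree in $\rho_1,\rho_2$.
The sheaf \eqref{eq:Gsplit} lies in degrees 1 and 2. The group
$H^2(\cO_{Y^2}/\m)$ lies in degree 0, since $H^1(C,M)=0$. Hence the image
of $\partial$ is contained in $\m(Q\otimes Q)$, and the last statement
follows.
\end{proof}

\section{Jacobians without ample line bundles.}

\subsection{Gluing and periods.}\label{ss:gluing}
We construct $X$ by constructing its dual $Y$. Choose a point $q\in C$, a
disk $C_1$ around $q$ with coordinate $z$, and a generator $\rho$ of $M$
on $C_1$. Put $C_0=C\setminus\{q\}$. Let $\eta,\psi,\mu$ be Laurent
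polynomials in $z$ with coefficients in $\m$, with $\eta,\psi$ odd and
$\mu$ even. We regard them as sections of $M^{-1}$, $N^{-1}$ and $K^{-1}$
on the punctured disk. A function on $Y$ is a pair of sections $f_0,f_1$
of $\Lambda\otimes(\cO_C\mid M)$ over $C_0,C_1$ such that
\begin{equation}\label{eq:glue}
f_0(z,\rho)=f_1(z+\mu+\psi\rho,\ \rho+\eta).
\end{equation}
Every class in the first cohomology of a line bundle on $C$ is represented
by a Laurent polynomial at $q$, and Serre duality is given by
$\Res=\Res_q$. The odd vector fields on the split curve form the sheaf
$M^{-1}\oplus N^{-1}$. So modulo $\m^2$ every curve of type $(C,M)$ has
the form \eqref{eq:glue}, with $\mu=0$.

We view $V$ as a Lagrangian subspace of $H^1(C,\C)$. We scale the cup
product so that $\langle[d\gamma],\omega\rangle=\Res(\gamma\omega)$ for
$\omega\in V$ and any differential $d\gamma$ of the second kind with its
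only pole at $q$.

Let $\psi_0$ be a Laurent polynomial with complex coefficients. Since
$H^1(C,M)=0$, we can choose sections $s_k^\omega\in H^0(C_k,M)$, linear in
$\omega\in V$, with
\begin{equation}\label{eq:s}
s_0^\omega=s_1^\omega+\psi_0\,\omega .
\end{equation}
The expression
\[
t(\omega,\omega')=s_k^\omega\,\omega'-s_k^{\omega'}\omega
\]
is independent of $k$, so it is a global holomorphic section of $KM$.

\begin{lem}\label{lem:periods}
Let $\omega,\omega'\in V$.
\begin{enumerate}
\item An odd integral $\varphi$ that reduces to $s\in H^0(C,M)$ satisfies
$\langle\per\varphi,\omega'\rangle\equiv\Res(\eta s\omega')\pmod{\m^2}$.
\item Suppose that $\psi=\lambda\psi_0$ and $\mu=\lambda\nu$, with
$\lambda\in\Lambda$ odd. Then there is an even integral $f_\omega$ with
$\per f_\omega\in\omega+\lambda H$ and
\[
\langle\per f_\omega,\omega'\rangle
=\lambda\Res\bigl((\nu\omega+\eta s_1^\omega)\,\omega'\bigr).
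\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Modulo $\m^2$ we have $\varphi=s\rho+\gamma_k$ on $C_k$, where
$\gamma_k$ is independent of $\rho$. Equation \eqref{eq:glue} gives
$\gamma_0=\gamma_1+s\eta$, and $\per\varphi\equiv[d\gamma_0]$.

(2) Let $u$ be an abelian integral of $\omega$, and try
$f_k=u+\lambda\gamma_k+\lambda s_k^\omega\rho$. Since $\lambda^2=0$,
equation \eqref{eq:glue} follows from \eqref{eq:s} together with
\[
\gamma_0=\gamma_1+\nu\omega+\eta s_1^\omega .
\]
This is solved by an integral $\gamma_0$ of the second kind with the
required principal part. Then $\per f_\omega=\omega+\lambda[d\gamma_0]$.
\end{proof}

Distributions can also be read off from the gluing data.

\begin{lem}\label{lem:distr}
Work over $\Lambda$ or a quotient of it, and suppose that $\mu=0$ and
$\m\psi=0$. Then $Y$ carries a distribution if and only if $\psi+\phi\eta$
represents zero in $\Lambda\otimes H^1(C,N^{-1})$ for some
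$\phi\in\Lambda\ev\otimes H^0(C,KN^{-2})$.
\end{lem}

\begin{proof}
A distribution on $C_k$ is given by $\sigma_k=\chi_k+\phi_k\rho$. By
\eqref{eq:Gsplit}, $\chi_k$ is a section of $N^{-1}$ with odd coefficients
and $\phi_k$ is a section of $KN^{-2}$ with even coefficients. Since
$\m\psi=0$, the gluing turns $\sigma_1$ into
$\tilde\sigma=\chi_1+\phi_1(\rho+\eta)$. Modulo $I^2$, it turns
$w-\varpi\sigma_1$ into
\[
w\,(1+\psi'\rho-\eta'\tilde\sigma)-\varpi\,(\psi+\tilde\sigma).
\]
We have $(\psi+\tilde\sigma)(\psi'\rho-\eta'\tilde\sigma)=0$. So the two
distributions agree if and only if $\sigma_0=\psi+\tilde\sigma$, that is,
$\phi_0=\phi_1$ and $\chi_0-\chi_1=\psi+\phi_1\eta$.
\end{proof}

\subsection{The counterexamples.}
For a generic SKP curve $h^0(C,KN)=g-1>0$, so the first part of the next
theorem applies to every type of generic SKP curve.

\begin{thm}\label{thm:counter}
Fix $C$ and $N$ with $g\ge2$ and $H^0(C,N)=0$.
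\begin{enumerate}
\item If $H^0(C,KN)\ne0$, there is a super curve of type $(C,N)$ over
$\C[\beta_1,\beta_2]$ on whose Jacobian every line bundle has Chern class
zero. In particular this Jacobian is not projective.
\item If $H^0(C,KN)=0$, or if $n\le1$, every super curve of type $(C,N)$
has a principally polarized Jacobian.
\end{enumerate}
\end{thm}

\begin{proof}
We begin with (2). If $n\le1$, then $Z_e$ is the classical period matrix.
If $H^0(KN)=0$, then $H^1(N^{-1})=0$. Moreover $\deg N\le1-g<0$, so
$H^1(KN^{-2})=0$. Thus $H^1(\cG)=0$ by \eqref{eq:Gsplit}, and Theorem
\ref{thm:diagonal} applies.

For (1) we use \eqref{eq:glue} with
\[
\eta=\beta_1\eta_0,\qquad\psi=\beta_2\psi_0,\qquad
\mu=\beta_2\beta_1\mu_0,
\]
where $\eta_0,\psi_0,\mu_0$ have complex coefficients. We first choose a
pencil of differentials, and then $\psi_0$, $\eta_0$, $\mu_0$ in turn.

Let $\omega^1,\dots,\omega^g$ be a basis of $V$. An integral class $E$ of
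type $(1,1)$ on $J\red$ can be written as $E=\sum\omega^j\wedge c_j$ with
$c_j\in H^1(C,\C)$. Contraction with $E$ is the endomorphism
\[
T_E\,\omega=\sum_j\langle c_j,\omega\rangle\,\omega^j
\]
of $V$. If $T_E=0$, then all $c_j$ lie in $V$, so $E$ also has type
$(2,0)$ and is zero.

If an endomorphism $T$ of $V$ is not a scalar, then the quadratic
differential $\omega\,T\omega'-\omega'\,T\omega$ does not vanish for all
$\omega,\omega'$; this is seen by taking for $\omega$ an eigenvector of
$T$. There are countably many classes $E$, and $|K|$ has no base points.
So we can choose $\omega_1,\omega_2\in V$ without common zeros such that
\begin{equation}\label{eq:pencil}
\omega_1\,T_E\omega_2-\omega_2\,T_E\omega_1\ne0
\quad\text{whenever $T_E$ is not a scalar.}
\end{equation}

Choose $\psi_0$ with nonzero class in $H^1(N^{-1})=H^0(KN)^*$, and put
$t=t(\omega_1,\omega_2)$. We claim that
\[
t\notin\omega_1H^0(M)+\omega_2H^0(M).
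\]
Otherwise we could change the $s_k^{\omega_i}$ by global sections of $M$
so as to make $t=0$. As $\omega_1,\omega_2$ have no common zeros, we would
then have $s_k^{\omega_i}=\chi_k\omega_i$ with
$\chi_k\in H^0(C_k,N^{-1})$. By \eqref{eq:s} this gives
$\psi_0=\chi_0-\chi_1$, a contradiction. Since $H^1(M^{-1})=H^0(KM)^*$, we
can therefore choose $\eta_0$ with
\begin{equation}\label{eq:eta}
\Res(\eta_0t)=1,\qquad
\Res(\eta_0s\omega_i)=0\quad(s\in H^0(M),\ i=1,2).
\end{equation}

Now leave $\mu_0$ free, and put
$B(\omega,\omega')=\Res((\mu_0\omega+\eta_0s_1^\omega)\omega')$. Let
$\varphi_\alpha$ be odd integrals that reduce to a basis of $H^0(M)$.
Together with the $f_{\omega^j}$ they form a basis of the integrals. The
ideal $\m^2$ has no nonzero odd elements, so Lemma \ref{lem:periods} and
\eqref{eq:eta} give
\[
\langle\per\varphi_\alpha,\omega_i\rangle=0,\qquad
\langle\per f_\omega,\omega_i\rangle=\beta_2\beta_1B(\omega,\omega_i).
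\]
Suppose that $E\ne0$ is a Chern class on $J$. By Theorem \ref{thm:torus},
\[
E=\sum_j\per f_{\omega^j}\wedge\tilde c_j
+\sum_\alpha\per\varphi_\alpha\wedge\tilde c'_\alpha
\]
with $\tilde c_j,\tilde c'_\alpha\in H$. Modulo $\m$ this reads
$E=\sum\omega^j\wedge c_j$, so $E$ pairs to zero with
$\omega_1\otimes\omega_2$. Pairing the full equation with
$\omega_1\otimes\omega_2$, we get
\begin{equation}\label{eq:obstruction}
B(T_E\omega_2,\omega_1)-B(T_E\omega_1,\omega_2)=0 .
\end{equation}

If $T_E$ is a scalar $c$, then $c\ne0$, and the left side is
$-c\Res(\eta_0t)=-c$. This is impossible, whatever $\mu_0$ is. If $T_E$ is
not a scalar, the left side is
\[
\Res\bigl(\mu_0(\omega_1T_E\omega_2-\omega_2T_E\omega_1)\bigr)
+(\text{a number independent of }\mu_0).
\]
By \eqref{eq:pencil} and Serre duality, \eqref{eq:obstruction} then
confines the class of $\mu_0$ to an affine hyperplane in $H^1(C,K^{-1})$.
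We choose $\mu_0$ outside these countably many hyperplanes.
\end{proof}

\begin{exmpl}\label{ex:genus2}
Let $g=2$, let $q$ not be a Weierstrass point, and take $M=\cO(2q)$, so
that $N=K(-2q)$. Use the gluing
\[
(z,\rho)\longmapsto(z+\beta_2\rho/z,\ \rho+\beta_1/z).
\]
The space $H^0(M)$ is spanned by a section vanishing at $q$, so $Z_o=0$ by
Lemma \ref{lem:periods}. Choose $\omega_1=(1+O(z))dz$ and
$\omega_2=(z+O(z^2))dz$. Then $s_0^{\omega_1}=1/z+O(1)$, and we may take
$s_0^{\omega_2}=0$. Hence $t=1+O(z)$, and \eqref{eq:eta} holds. By the
scalar case of the proof above, this generic SKP curve has
$Z_e\ne Z_e^t$. Its Jacobian is not projective if $J\red$ has Picard
number one. \qed
\end{exmpl}

\begin{rem}
Classes other than $\Theta$ cannot be left out of Theorem
\ref{thm:criterion}. Add a term $\mu=\beta_2\beta_1\mu_0$ to the gluing in
Example \ref{ex:genus2}. Then $Q$ is free of rank two, and for $E$ of type
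$(1,1)$ the single equation \eqref{eq:obstruction} is equivalent to
$o(E)=0$. If $J\red$ has Picard number at least two, there is an ample
class $E$ with $T_E$ not a scalar, and we can choose $\mu_0$ to satisfy
this equation. Then $J$ is projective, although $Z_e$ is not symmetric in
any normalized basis. \qed
\end{rem}

\subsection{The tau function.}
By \cite[\S4.3]{BR}, the tau function of an algebro-geometric solution of
the super KP hierarchy becomes, after removal of an exponential factor, a
meromorphic function on $\V$ with constant multipliers under $L$. It is
expressed there through super theta functions, when these exist. The next
result needs no such hypothesis.

Write $(u,\zeta)$ for the even and odd coordinates on $\V$. Let
$\Omega=Z_e\red$, and let $\vartheta(u)$ be Riemann's theta function for
$\Omega$. Let $\mathcal R$ be the field generated by the translates of
$\vartheta$ and their derivatives. By Lefschetz's embedding theorem,
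$\mathcal R$ contains all meromorphic functions on $J\red$.

\begin{thm}\label{thm:tau}
Let $F$ be a meromorphic function on $\V$ with multipliers in
$\Lambda\ev^\times$ under $L$. Then $F$ is the exponential of a linear
function of $u$ times an element of $\mathcal R\otimes\Lambda[\zeta]$.
\end{thm}

\begin{proof}
The lattice acts by $(u,\zeta)\mapsto(u+j+Z_e^tk,\ \zeta+Z_o^tk)$, with
$j,k\in\Z^g$. After removing a linear exponential, we may assume that the
multiplier is $\exp(2\pi i\,k\cdot(c+\nu))$, with $c\in\C^g$ and $\nu$
even and nilpotent. The vector $y=-\frac1{2\pi i}\nabla\log\vartheta$
satisfies $y(u+j+\Omega k)=y(u)+k$. So the substitution
\[
\Phi(u,\zeta)=\bigl(u+(Z_e^t-\Omega)\,y(u),\ \zeta+Z_o^t\,y(u)\bigr)
\]
intertwines the classical action $(u,\zeta)\mapsto(u+j+\Omega k,\zeta)$
with that of $L$. Therefore
\[
(F\circ\Phi)\cdot\frac{\vartheta(u)}{\vartheta(u-c)}\,
e^{-2\pi i\,\nu\cdot y(u)}
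\]
is invariant under the classical action, and so lies in
$\mathcal R\otimes\Lambda[\zeta]$. The exponential is a polynomial in $y$,
so $F\circ\Phi$ lies there as well. Finally, $\Phi$ is the identity modulo
$\m$. By Taylor's formula it acts unipotently on meromorphic functions and
preserves $\mathcal R\otimes\Lambda[\zeta]$, and hence so does its
inverse.
\end{proof}

\section{Maximally nonprojected curves.}\label{s:maximal}

In this section $X$ is a generic SKP curve, $C$ is not hyperelliptic, and
$N^2\not\cong\cO_C$. We put $U=H^0(C,KM)$, a space of dimension $3g-3$,
and we let $m$ be the largest odd integer with $m\le g$.

Write $Y$ modulo $\m^2$ in the form \eqref{eq:glue}. The class of $\eta$
in $\Lambda^1\otimes H^1(NK^{-1})$ is the first obstruction to $X$ being
projected \cite[\S2.10]{BR}. By Serre duality it is a linear map
\[
\eta:U\to\Lambda^1,\qquad t\mapsto\Res(\eta t).
\]

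\begin{defn}
The curve $X$ is \emph{maximally nonprojected} if this map is injective.
\qed
\end{defn}

A general $\eta$ has this property once $n\ge3g-3$. Some condition of this
kind is needed for a converse to Theorem \ref{thm:diagonal}. For example,
the gluing with $\eta=\mu=0$ and $\psi=\beta_1\psi_0$ over $\C[\beta_1]$
gives a principally polarized Jacobian, while $Y$ has no distribution if
$[\psi_0]\ne0$.

\subsection{The first differential.}\label{ss:differential}
We filter the sheaf $\cF$ of subsection \ref{ss:diagonal} by powers of
$\m$. It is flat over $\Lambda$, so the graded pieces are
$\Lambda^k\otimes\bar\cF$, where $\bar\cF=\cF/\m\cF$. The degree in
$\rho_1,\rho_2$ splits $\bar\cF$ as $\cF^0\oplus\cF^1\oplus\cF^2$. Here
$\cF^0=\cO_{C\times C}$, $\cF^2=(M\boxtimes M)(\Delta)$, and
$\cF^1\subset\pr_1^*M(\Delta)\oplus\pr_2^*M(\Delta)$ consists of the pairs
with opposite residues along $\Delta$. There are exact sequences
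\begin{gather}
0\to\pr_1^*M\oplus\pr_2^*M\to\cF^1\to N^{-1}\to0,\label{eq:F1}\\
0\to M\boxtimes M\to\cF^2\to KN^{-2}\to0,\notag
\end{gather}
with quotients supported on $\Delta$. Since $H^1(M)=H^1(KN^{-2})=0$, we
obtain
\begin{equation}\label{eq:vanish}
H^2(\cF^1)=H^1(\cF^2)=H^2(\cF^2)=0 .
\end{equation}

The interchange of the factors of $Y^2$ acts on $\cF$. It fixes $\kappa$,
so it acts trivially on $\cG$. We denote invariants by a superscript $+$,
and put
\[
A^0=H^0(\cF^2)^+,\qquad A^1=H^1(\cF^1)^+,\qquad A^2=H^2(\cF^0)^+ .
\]
Thus $A^0$ is the space of antisymmetric sections $S(x,y)$ of
$(M\boxtimes M)(\Delta)$, and $A^2=\bigwedge^2V^*$.

To describe $A^1$, let $\bom\in H^0(K)\otimes V^*$ be the tautological
section. Let $\cW=R^1\pr_{1*}\cO(\Delta)$ be the vector bundle on $C$ with
fibers
\[
\cW_x=H^1(C,\cO(x))=H^0(C,K(-x))^*=V^*/\C\,\bom(x).
\]
Projection on the first summand maps \eqref{eq:F1} to the sequence
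$0\to\pr_1^*M\to\pr_1^*M(\Delta)\to N^{-1}\to0$. The five lemma, applied
to the invariant part of the cohomology of \eqref{eq:F1}, gives
$A^1=H^1(\pr_1^*M(\Delta))$. Since $\pr_{1*}\cO(\Delta)=\cO_C$ and
$H^1(M)=0$, we conclude that
\[
A^1=H^0(C,M\otimes\cW).
\]
With these identifications there are natural maps
\begin{equation}\label{eq:maps}
\begin{aligned}
A^0&\to U\otimes A^1,&\quad S&\mapsto S(x,y)\,\bom(y)\bmod\bom(x),\\
A^1&\to U\otimes A^2,&\quad\Sigma&\mapsto\bom(x)\wedge\Sigma(x).
\end{aligned}
\end{equation}
In the first line the factor $U$ refers to the variable $y$. The pole of
$S$ disappears because $\bom(y)\equiv0$ modulo $\bom(x)$ along $\Delta$.

Let
$d:\Lambda^k\otimes H^i(\bar\cF)\to\Lambda^{k+1}\otimes H^{i+1}(\bar\cF)$
be the connecting map defined by $\m^k\cF/\m^{k+2}\cF$. It is
$\Lambda$-linear, so it is determined by the case $k=0$.

\begin{lem}\label{lem:d}
On $A^0$ and $A^1$ the map $d$ is, up to nonzero constant factors, the
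composition of \eqref{eq:maps} with $\eta:U\to\Lambda^1$.
\end{lem}

\begin{proof}
Cover $C\times C$ by $C_0\times C_0$, $C_1\times C_1$, and the complements
of $\Delta$ in $C_0\times C_1$ and $C_1\times C_0$. The transition maps of
$\cF/\m^2\cF$ differ from the identity by the vector field
$\eta\partial_\rho+\psi\rho\partial_z$, acting in one or both factors. So
$d$ is the sum of a part linear in $\eta$, which lowers the degree in
$\rho_1,\rho_2$, and a part linear in $\psi$, which raises it. The second
part vanishes on $A^0$ and $A^1$, because $\bar\cF$ has no degree 3 and
$H^2(\cF^2)=0$. We may therefore assume that $\psi=0$. Then $\cF/\m^2\cF$
is an $\cO_{C\times C}$-module.

Let $S\in A^0$. It suffices to compute the section $dS$ of
$\Lambda^1\otimes M\otimes\cW$ at points $x$ outside the closure of $C_1$.
There only the second factor is reglued, and the coboundary of
$S\rho_1\rho_2$ is $\pm\eta(y)S(x,y)\rho_1$. Its class in $H^1(C,\cO(x))$
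sends $\omega\in H^0(K(-x))$ to $\pm\Res_{y=q}\eta(y)S(x,y)\omega(y)$.
This is the first formula.

Let $\Sigma\in A^1$, and let
$\Xi\in\bigwedge^2V\subset H^0(K\boxtimes K)$. Since $\Xi$ vanishes on
$\Delta$, multiplication by $\Xi$ maps $\cF/\m^2$ into
$(\cO_{Y^2}/\m^2)\otimes(K\boxtimes K)$, and so commutes with $d$. As
$H^1(KM)=0$, we have
\[
\Xi\Sigma\in H^1(KM\boxtimes K)\oplus H^1(K\boxtimes KM)=U\oplus U .
\]
The first component is obtained by pairing $\Sigma(x)$ with
$\Xi(x,\cdot)$, so it equals $\langle\Xi,\bom\wedge\Sigma\rangle$. On each
summand $d$ acts, up to sign, as $\eta$, with values in
$\Lambda^1\otimes H^2(K\boxtimes K)=\Lambda^1$. The two contributions are
equal, since the interchange of factors acts by $-1$ both on $\Xi\Sigma$
and on $H^2(K\boxtimes K)$. Thus
$\langle\Xi,d\Sigma\rangle
=\pm2\eta(\langle\Xi,\bom\wedge\Sigma\rangle)$.
\end{proof}

If $X$ is maximally nonprojected, we can write
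$\Lambda=\bigwedge U\otimes\Lambda'$ for a Grassmann algebra $\Lambda'$.
The sequence
\begin{equation}\label{eq:exact}
\Lambda^{k-1}\otimes A^0\xrightarrow{\ d\ }\Lambda^k\otimes A^1
\xrightarrow{\ d\ }\Lambda^{k+1}\otimes A^2
\end{equation}
is then a direct sum of sequences of the kind treated in Lemma
\ref{lem:koszul}, in degrees at most $k$. So it is exact for
$0\le k\le g-2$.

\subsection{From polarizations to distributions.}

\begin{thm}\label{thm:converse}
Let $X$ be maximally nonprojected, and let $1\le r\le m$. Then $Z_e$ is
symmetric modulo $\m^{r+1}$ in some normalized basis if and only if the
dual curve carries a distribution modulo $\m^r$. In particular, if $J$ is
principally polarized, the dual curve carries a distribution modulo
$\m^m$.
\end{thm}

\begin{proof}
One implication is in Theorem \ref{thm:diagonal}. For the other, assume
first that $r\le g-1$. Let $\cO',\cF',\cG'$ be the reductions of
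$\cO_{Y^2},\cF,\cG$ modulo $\m^{r+1}$. By hypothesis $o(\Theta)$ vanishes
in $H^2(\cO')=(Q\otimes Q)/\m^{r+1}$. By Theorem \ref{thm:diagonal}, the
image $\epsilon'$ of $\epsilon$ in $H^1(\cG')$ therefore comes from
$H^1(\cF')$. By averaging, it comes from $H^1(\cF')^+$. We show by
induction that $\epsilon'$ comes from $H^1(\m^k\cF')^+$ for all $k\le r$.
The case $k=r$ says that $\epsilon$ vanishes modulo $\m^r$.

Let $k<r$, and let $\xi\in H^1(\m^k\cF')^+$ map to $\epsilon'$. By
\eqref{eq:vanish}, its leading term $\bar\xi$ lies in
$\Lambda^k\otimes(H^1(\cF^0)^+\oplus A^1)$. The map $Q\to H^1(C,\cO_C)$ is
onto, so the first component of $\bar\xi$ is the leading term of a class
in $H^1(\m^k\cO')^+$. That class maps to zero in $H^1(\cG')$. After
subtracting it we have $\bar\xi\in\Lambda^k\otimes A^1$.

Since $k+2\le r+1$, the class $\bar\xi$ lifts to $\m^k\cF/\m^{k+2}\cF$,
and so $d\bar\xi=0$. Since $k\le g-2$, the exactness of \eqref{eq:exact}
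gives $\bar\xi=dS$ with $S\in\Lambda^{k-1}\otimes A^0$. (For $k=0$ it
gives $\bar\xi=0$, and there is nothing more to do.) Apply to $S$ the
connecting map of
\[
0\to\m^k\cF'\to\m^{k-1}\cF'\to\Lambda^{k-1}\otimes\bar\cF\to0 .
\]
The result is a class in $H^1(\m^k\cF')^+$ that has leading term $\bar\xi$
and maps to zero in $H^1(\cF')$. Subtracting it from $\xi$ leaves a class
that comes from $H^1(\m^{k+1}\cF')^+$. This completes the induction.

It remains to consider $r=g$ with $g$ odd. We have just shown that
$\epsilon\in\m^{g-1}H^1(\cG)$. By \eqref{eq:Gsplit}, the quotient
$\m^{g-1}H^1(\cG)/\m^gH^1(\cG)$ is a quotient of
$\Lambda^{g-1}\otimes H^1(N^{-1})$. This space is purely odd, because
$g-1$ is even and $\kappa$ is odd. As $\epsilon$ is even, it lies in
$\m^gH^1(\cG)$.
\end{proof}

\begin{cor}
Let $n\ge3g-3$. If the first order class $(\eta,\psi)$ of $Y$ is general,
then $J$ is not principally polarized. If in addition $J\red$ has Picard
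number one, then $J$ is not projective.
\end{cor}

\begin{proof}
Here $\eta$ is injective and $m\ge3$. If $J$ is principally polarized,
Theorem \ref{thm:converse} and Lemma \ref{lem:distr}, applied modulo
$\m^2$, give $[\psi]=-[\phi\eta]$ for some $\phi\in H^0(KN^{-2})$. For
fixed $\eta$ this confines $[\psi]$ to a subspace of dimension at most
$g-1$ in a space of dimension $n(g-1)$.
\end{proof}

\subsection{Sharpness of the order.}
The exponent $m$ cannot be increased for any of the types considered in
this section.

\begin{thm}\label{thm:sharp}
There is a maximally nonprojected curve of type $(C,N)$, with $n=3g-3$,
whose Jacobian is principally polarized and whose dual carries no
distribution modulo $\m^{m+1}$.
\end{thm}

\begin{proof}
Fix a nonzero $\alpha\in H^0(C,KN)$. Since $C$ is not hyperelliptic, $N$
has the form $\cO(q-q')$ for at most one pair of points $q,q'$. So we can
choose $q$ such that $\alpha(q)\ne0$ and $N\not\cong\cO(q-q')$ for all
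$q'$. Then $H^1(M(q-q'))=0$ for all $q'$, and hence $M(q)$ has no base
points. Choose a section $\varsigma$ of $M(q)$ that has polar part $1/z$
at $q$ and does not vanish at any zero of $\alpha$.

The subspaces $\varsigma H^0(K(-q))$ and $\alpha H^0(KN^{-2})$ of $U$ both
have dimension $g-1$. They intersect in zero: if
$\varsigma\omega=\alpha\phi$, then $\omega/\alpha$ is a holomorphic
section of $N^{-1}$, so $\omega=0$. Since $m$ is $g-1$ or $g$, there is a
decomposition
\[
U=W\oplus W',\qquad\dim W=m,\qquad
\varsigma H^0(K(-q))\subset W,\qquad\alpha H^0(KN^{-2})\subset W'.
\]

Take $\Lambda=\bigwedge U$, and let $\lambda$ be the product of a basis of
$W$. It is an odd element. In \eqref{eq:glue} take $\mu=0$ and
$\psi=\lambda/z$, and choose $\eta$ such that $\Res(\eta t)=t$ for all
$t\in U$. The resulting curve $X$ is maximally nonprojected.

In \eqref{eq:s}, with $\psi_0=1/z$, we can take
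$s_0^\omega=\omega(q)\varsigma$. Then
\[
t(\omega,\omega')=\varsigma\,\bigl(\omega(q)\omega'-\omega'(q)\omega\bigr)
\in W .
\]
By Lemma \ref{lem:periods} and $\lambda^2=0$,
\[
\langle\per f_\omega,\per f_{\omega'}\rangle
=\lambda\Res\bigl(\eta\,t(\omega,\omega')\bigr)
=\lambda\,t(\omega,\omega')=0 .
\]
The even elements of a normalized basis can be chosen in the span of the
$f_\omega$. In such a basis $Z_e$ is symmetric, so $J$ is principally
polarized.

If $Y$ had a distribution modulo $\m^{m+1}$, it would have one over the
quotient $\Lambda/(W')=\bigwedge W$. There $\m\psi=0$, so Lemma
\ref{lem:distr} gives $[\psi+\phi\eta]=0$ for some $\phi$. Pairing with
$\alpha$, we get
\[
\lambda\,\alpha(q)+\Res(\alpha\phi\eta)=0\quad
\text{in }\textstyle\bigwedge W .
\]
The second term vanishes because $\alpha H^0(KN^{-2})\subset W'$, and the
first does not. This is a contradiction.
\end{proof}

\appendix
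\section{Cartan's lemma on products of a curve.}

\subsection{Exactness of the linear complex.}
We keep the notation of subsection \ref{ss:differential}, and we use two
classical results. Cartan's lemma says that if $e_0,\dots,e_k$ are
linearly independent vectors and $\sum e_i\wedge f_i=0$, then
$f_i=\sum_jS_{ij}e_j$ with $S_{ij}=S_{ji}$. Martens' theorem
\cite[Ch.~IV, Theorem 5.1]{ACGH} says that $\dim W^r_d\le d-2r-1$ if $C$
is not hyperelliptic, $2\le d\le g-1$ and $r\ge1$. In that range the
effective divisors $D$ of degree $d$ with $h^0(D)\ge2$ therefore form a
set of codimension at least two.

\begin{lem}\label{lem:koszul}
For $0\le k\le g-2$ the sequence
\[
\textstyle\bigwedge^{k-1}U\otimes A^0\to\bigwedge^kU\otimes A^1\to
\bigwedge^{k+1}U\otimes A^2
\]
induced by \eqref{eq:maps} is exact.
\end{lem}

\begin{proof}
Identify $\bigwedge^kU$ with the alternating sections of
$(KM)^{\boxtimes k}$. An element of the middle term is then a section
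$\Sigma(x_0;x_1,\dots,x_k)$, alternating in $x_1,\dots,x_k$, with values
in $V^*/\bom(x_0)$. Put
$\Sigma_i=(-1)^i\Sigma(x_i;x_0,\dots,\widehat{x_i},\dots,x_k)$. Up to
constant factors the two maps are
\[
S\mapsto\sum_{j=1}^k(-1)^{j-1}
S(x_0,x_j;x_1,\dots,\widehat{x_j},\dots,x_k)\,\bom(x_j),
\qquad
\Sigma\mapsto\sum_{i=0}^k\bom(x_i)\wedge\Sigma_i .
\]
Their composition is zero, because $S$ is antisymmetric in its first two
arguments. For $k=0$ the second map is clearly injective, so we may assume
$k\ge1$.

Suppose that $\sum\bom(x_i)\wedge\Sigma_i=0$. On the open subset of
$C^{k+1}$ where the $\bom(x_i)$ are independent, Cartan's lemma gives
unique holomorphic coefficients $S_{ij}=S_{ji}$, for $i\ne j$, such that
\[
\Sigma_i\equiv\sum_{j\ne i}S_{ij}\,\bom(x_j)\mod\bom(x_i).
\]
Put $S=S_{01}$. It is a section of
$M\boxtimes M\boxtimes(KM)^{\boxtimes(k-1)}$ on this open set.
Interchanging $x_0$ and $x_1$ turns $\Sigma_0$ into $-\Sigma_1$, and
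$\Sigma_0$ is alternating in $x_1,\dots,x_k$. By uniqueness, $S$ is
antisymmetric in $x_0,x_1$, it is alternating in the other variables, and
\[
S_{0j}=(-1)^{j-1}S(x_0,x_j;x_1,\dots,\widehat{x_j},\dots,x_k).
\]
So $S$ maps to $\Sigma$. It remains to show that $S$ extends to $C^{k+1}$
with at most a simple pole along $x_0=x_1$.

By Hartogs' theorem we may ignore sets of codimension two. Since
$k+1\le g-1$, Martens' theorem allows us to assume that $D=\sum x_i$ has
$h^0(D)=1$, and that at most one pair of the points coincides. Then $D$
imposes independent conditions on $V$. If the points are distinct, the
$\bom(x_i)$ are independent and there is nothing to prove. Near a point
with $x_i=x_j$, the vectors
\[
\bom(x_l)\quad(l\ne j),\qquad\frac{\bom(x_j)-\bom(x_i)}{z_j-z_i}
\]
are holomorphic and independent. By continuity, local holomorphic lifts of
$\Sigma_0$ and $\Sigma_1$ to $V^*$ are combinations of these vectors with
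holomorphic coefficients. In such a combination the coefficient of
$\bom(x_l)$ is holomorphic for $l\notin\{i,j\}$, and has at most a simple
pole for $l\in\{i,j\}$.

Now $S$ is both the coefficient of $\bom(x_1)$ in $\Sigma_0$ and the
coefficient of $\bom(x_0)$ in $\Sigma_1$. It is therefore holomorphic
unless $\{i,j\}=\{0,1\}$, and in that case it has at most a simple pole.
Hence $S\in\bigwedge^{k-1}U\otimes A^0$.
\end{proof}

\end{document}
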